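\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Danielewski surfaces in affine $3$-space]{Danielewski surfaces in affine $3$-space and the extension of their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20, 14R25}

\begin{abstract}
Dubouloz and Poloni proved that a Danielewski surface defined by an equation $x^hz=Q(x,y)$ has a standard embedding in $\A^3$ in which all its automorphisms extend. In characteristic zero, we remove the assumption on the equation: we classify all Danielewski surfaces in $\A^3$ fibred by a coordinate, and we prove the extension theorem for them. Over $\C$, we show that these surfaces already account for every tree for which such a theorem can hold, whatever the embedding. These trees are exactly the spherically symmetric ones. Finally, we construct a smooth surface in $\A^3_\C$ with a free $\C_+$-action which extends holomorphically, but does not extend algebraically for any closed embedding of the surface in $\A^3_\C$.
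\end{abstract}

\maketitle

\section*{Introduction}

The counterexample of W. Danielewski \cite{Dan} to the Cancellation Problem consists of two surfaces of the form $x^hz=P(y)$. The automorphisms of such surfaces were found by L. Makar-Limanov \cite{ML90,ML01}, and they all come from the ambient space. A. Crachiola \cite{Cr} treated the equations $x^hz=y^2+\sigma(x)y$. When smooth with reduced fibres, these are examples of \emph{Danielewski surfaces} in the sense of A. Dubouloz \cite{Du}. These are $\A^1$-fibred affine surfaces $\pi:S\to\A^1$ which are described by weighted rooted trees.

A. Dubouloz and P.-M. Poloni \cite{DP} studied the Danielewski surfaces defined by an equation $x^hz=Q(x,y)$. Their main theorem says that each of them is isomorphic to a \emph{standard form} $x^hz=\prod(y-\sigma_i(x))$, and that every automorphism of a standard form extends to $\A^3$. Later, Poloni \cite{Po} allowed $Q(0,y)$ to have multiple roots, and A. Bianchi and M. Veloso \cite{BV} replaced $x^h$ by a polynomial in $x$. All these equations are linear in $z$. For a Danielewski surface, this forces the tree to be a \emph{rake}, that is, to branch only at its root. Other trees appear for the iterated Danielewski hypersurfaces of B. Alhajjar \cite{Al} (see also \cite{MP}). They also appear for double and multi Danielewski surfaces \cite{GS,Ev}, which are given in spaces of higher dimension.

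Here we determine for which trees the theorem of Dubouloz and Poloni can hold. We say that a rooted tree is \emph{symmetric} if any two vertices at the same level have the same number of children.

\begin{thm*}
\emph{1)} Let $S\subset\A^3_k$, with $\operatorname{char}k=0$, be any Danielewski surface whose fibration is the restriction of a coordinate. Then $S$ is isomorphic to an explicit standard form in $\A^3_k$, and every automorphism of this standard form extends to $\A^3_k$.

\emph{2)} If a complex Danielewski surface has a closed embedding in $\A^3_\C$, of any kind, in which all its automorphisms extend, then its tree is symmetric. Over $\C$, every symmetric tree branching at its root occurs in \emph{1)}.

\emph{3)} There is a Danielewski surface of degree $7$ in $\A^3_\C$ whose tree is not symmetric. In every closed embedding of this surface in $\A^3_\C$, some automorphism fails to extend.
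\end{thm*}

Section 1 fixes the notation and states the results that we quote. In section 2, we find the equations of all the surfaces in 1) (Theorem \ref{normal}), we characterise their weighted trees (Theorem \ref{standard}), and we determine their isomorphism classes and automorphism groups (Theorem \ref{auto}). Section 3 deals with arbitrary embeddings and contains the proof of 2). The surface in 3) is constructed in section 4. It provides an additive counterpart of the inextendable $\C^*$-actions of \cite{DP}, with the difference that no change of embedding can remove the obstruction.

Unlike \cite{DP}, we need characteristic zero. We also leave two questions open. The first is whether every complex Danielewski surface with trivial canonical sheaf embeds in $\A^3$. The second is which weights on a symmetric tree can occur in 2) when $\pi$ is not a coordinate.

\section{Preliminaries}

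Throughout, $k$ is a field of characteristic zero, and LND stands for locally nilpotent derivation.

\subsection{Special Danielewski surfaces and their trees}

\begin{para}\label{charts}
A \emph{Danielewski surface} is an integral affine surface $S$ with a morphism $\pi:S\to\Spec k[x]$ which is a trivial $\A^1$-bundle over $x\ne0$, and whose fibre over $0$ is a reduced disjoint union of $r$ affine lines over $k$. We always assume $r\geq2$, which only excludes the plane. The surface is \emph{special} if its canonical sheaf is trivial, as is the case if $S\subset\A^3$.

We recall the description in \cite[\S2]{DP}. Let $S$ be special. There is a regular function $t$, nonconstant on $\pi^{-1}(0)$, with $\mathcal O(S)[x^{-1}]=k[x^{\pm1},t]$. It is unique up to $t\mapsto\mu t+b(x)$, with $\mu\in k^*$ and $b\in k[x]$. The surface is the union of $r$ planes $\Spec k[x,u_i]$, glued over $x\neq0$ by
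\[
t=\sigma_i(x)+x^hu_i,\qquad i=1,\dots,r .
\]
Here $h\geq1$, the $\sigma_i$ are distinct polynomials of degree $<h$, and the $\sigma_i(0)$ are not all equal. We say that $t$ is \emph{centred} if $\sum\sigma_i=0$. This can always be arranged.

The \emph{tree} of $S$ has as vertices of level $l$, for $0\le l\le h$, the truncations $\tau$ of the $\sigma_i$ modulo $x^l$. The children of $\tau$ have the form $\tau+wx^l$, and these constants $w$ are the \emph{weights at} $\tau$. For a symmetric tree, $N_l$ denotes the number of children of a vertex of level $l$. A rake is a symmetric tree with $N_l=1$ for $1\le l<h$.
\end{para}

\begin{para}\label{isos}
The LND $\partial=x^h\partial/\partial t$ equals $\partial/\partial u_i$ on the $i$-th chart, so it defines a free $\G_a$-action on $S$. If $h=1$, then $S$ is a surface $xz=P(y)$. If $h\ge2$, then $\pi$ is the only $\A^1$-fibration of $S$ over $\A^1$, up to automorphisms of the base \cite[\S2]{DP}. In this case the LNDs of $S$ are the $b(x)\partial$. Moreover, an isomorphism between two such surfaces has the form $(x,t)\mapsto(ax,\mu t+c(x))$. If both functions $t$ are centred, summing over the leaves gives $x^h\mid c$. So the isomorphism is the composition of some $\exp(b(x)\partial)$ and an isomorphism $(x,t)\mapsto(ax,\mu t)$.
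\end{para}

\subsection{Quoted results}

We use freely the basic properties of LNDs of a domain \cite[Ch.~1]{Fr}. In particular, kernels are factorially closed, and $f\mid Df$ implies $Df=0$. We also need the following theorems.

\begin{enumerate}
\item[(R1)] If $k[f(s),g(s)]=k[s]$ with $f,g$ nonconstant, then one of $\deg f$, $\deg g$ divides the other \cite{AM}. If $R\supset\mathbb Q$ and $R[y,z]/(F)$ is a polynomial ring in one variable over $R$, then $R[y,z]=R[F,G]$ for some $G$ \cite{Bh}.
\item[(R2)] The kernel of a nonzero LND of $k[y,z]$ is generated by a coordinate \cite{Re}.
\item[(R3)] The kernel of a nonzero LND $D$ of $\mathcal O(\A^3_\C)$ is a polynomial ring $\C[f,g]$ (Miyanishi, see \cite[Ch.~5]{Fr}), and $D$ is a polynomial multiple of $\operatorname{Jac}(f,g,\cdot)$ \cite{Da}.
\item[(R4)] A smooth surface in $\A^3_\C$ having two nonzero LNDs with distinct kernels is isomorphic to a surface $uv=P(w)$, where $P$ has simple roots \cite{BML}. If $\deg P\geq2$, its automorphism group is generated by the shears $(u,w)\mapsto(u,w+up(u))$ and an algebraic group with identity component $\{(\lambda u,\lambda^{-1}v,w)\}$ \cite{ML90}.
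\item[(R5)] If a normal complex affine surface has no nonzero LND, then the identity component of its automorphism group is an algebraic torus \cite{PZ}.
\end{enumerate}

\section{Danielewski surfaces in $\A^3_k$ fibred by a coordinate and their automorphisms}

We let $A=k[x,y,z]$, and we write $\bar f=f(0,y,z)$ for $f\in A$. A polynomial of degree $d$ in $T$ is called \emph{normalised} if it is monic and has no term in $T^{d-1}$.

\subsection{Towers of equations}

\begin{defn}\label{tower}
Let $n\geq1$. Consider integers $h_1,\dots,h_n\geq0$ with $h_n\geq1$, constants $c_i\in k^*$ with $c_1=1$, and polynomials
\[
Q_i(x,T)=q_i(T)+\sum_{j=1}^{h_i}x^jQ_{i,j}(T),\qquad Q_{n,h_n}=0,
\]
where $q_i$ is normalised of degree $d_i\geq2$. Put $y_{n+1}=z$ and $y_n=y$, and define $y_{n-1},\dots,y_0\in A$ by
\begin{equation}\label{rel}
x^{h_i}y_{i+1}=Q_i(x,y_i)+c_iy_{i-1},\qquad i=1,\dots,n.
\end{equation}
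Then $\bar y_0$ is a polynomial in $y$ of degree $d_1\cdots d_n$. If it splits with simple roots in $k$, we call these data a \emph{tower} of height $h=\sum h_i$, and we call $\{y_0=0\}\subset\A^3_k$ its surface.
\end{defn}

By \eqref{rel}, $A[x^{-1}]=k[x^{\pm1},y_0,y_1]$. Hence the surface of a tower is a Danielewski surface fibred by $x$. For $n=1$ we recover the equations $x^hz=Q(x,y)$.

\begin{thm}\label{normal}
Let $S\subset\A^3_k$ be a closed surface on which $x$ induces the structure of a Danielewski surface. Then an automorphism of $\A^3_k$ fixing $x$ maps $S$ onto the surface of a tower.
\end{thm}

The proof is a Euclidean algorithm. A related iteration over $k(x)$ describes the LNDs of rank two in \cite{DG}; here we must keep track of the fibre $x=0$. The first step of the next lemma is a form of the key point in A. Sathaye's theorem on $\A^2$-fibrations \cite{Sa}. We prove it with derivations, in the manner of Makar-Limanov.

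\begin{lem}\label{division}
Let $f,g\in A$ satisfy $A[x^{-1}]=k[x^{\pm1},f,g]$ and $\bar f\notin k$. Then there are $e\geq0$, $g'\in A$ and $Q\in k[x,T]$ with $\deg_xQ\le e$ such that $x^eg'=Q(x,f)+g$, and such that one of the following holds:

\emph{a)} $A=k[x,f,g']$;

\emph{b)} $\bar f$ and $\bar g'$ are algebraically dependent, and $0<\deg\bar g'<\deg\bar f$.
\end{lem}

\begin{proof}
Let $A'=k[x,f,g]$. If $\bar f,\bar g$ are algebraically independent, then $xA\cap A'=xA'$, and so $A=A'$.

Otherwise, we claim that $k[\bar f,\bar g]=k[s]$ for some $s$. The kernel of $A'/xA'\to k[y,z]$ is a principal prime ideal $(H)$. Choose $\delta\in\{\partial_y,\partial_z\}$ with $\delta\bar f\neq0$, and let $m\in\Z$ be minimal with $x^m\delta(A')\subset A'$. If $m\le0$, then $\delta$ induces a nonzero LND of the one-dimensional domain $k[\bar f,\bar g]$. Its kernel is $k$, and the claim follows. If $m\geq1$, then $x^m\delta$ induces a nonzero LND of the polynomial ring $A'/xA'$ with image in $(H)$. It annihilates $H$, so by (R2) $H$ is a polynomial in a coordinate. The image of this coordinate in $k[y,z]$ is algebraic over $k$, hence constant. This proves the claim.

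As long as $\bar f,\bar g$ are dependent, we now perform the following operations. If $\deg\bar g\geq\deg\bar f$, then (R1) allows us to lower $\deg\bar g$ by adding some $cf^j$ to $g$. If $\bar g$ is a constant $c$, we replace $g$ by $(g-c)/x$. The Jacobian of $(f,g)$ with respect to $(y,z)$ is a nonzero constant times $x^\nu$, with $\nu\geq0$. The first operation preserves $\nu$ and the second lowers it. So the process stops, in case a) or b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $y_0$ be an equation of $S$. By (R1) over $k[x^{\pm1}]$, there is $g\in A$ with $A[x^{-1}]=k[x^{\pm1},y_0,g]$. Apply the lemma to $(y_0,g)$ and put $y_1=g'$. The curve $\bar y_0=0$ is disconnected, so we are in case b). Next apply the lemma to $(f,g)=(y_i,y_{i-1})$ for $i=1,2,\dots$, and put $y_{i+1}=g'$. The degrees of the $\bar y_i$ decrease until case a) occurs, say for $i=n$. We obtain relations $x^{h_i}y_{i+1}=Q_i(x,y_i)+y_{i-1}$, and $A=k[x,y_n,y_{n+1}]$.

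Let $q_i=Q_i(0,T)$, and recall that $\deg\bar y_{i-1}>\deg\bar y_i$ for $i\le n$. If $h_i>0$, then $q_i(\bar y_i)=-\bar y_{i-1}$, so $\deg q_i\geq2$. If $h_i=0$, then $\bar y_{i+1}=q_i(\bar y_i)+\bar y_{i-1}$ is algebraic over $k(\bar y_i)$. So we are in case b), whence $i<n$ and again $\deg q_i\geq2$.

It remains to normalise. We replace $y_{n+1}$ by $y_{n+1}-Q_{n,h_n}(y_n)$. We add constants to $y_1,\dots,y_n$ to remove the subleading terms of the $q_i$. Finally we rescale $y_2,\dots,y_{n+1}$ in turn to make the $q_i$ monic, and we rescale $y_0$ to get $c_1=1$.
\end{proof}

\begin{para}\label{scaling}
Given a tower and $a,\mu\in k^*$, put $\lambda_0=\mu^{d_1}$, $\lambda_1=\mu$ and $\lambda_{i+1}=a^{-h_i}\lambda_i^{d_i}$. The functions $ax$ and $\lambda_iy_i$ satisfy the relations of the tower with polynomials $\lambda_i^{d_i}Q_i(x/a,T/\lambda_i)$ and constants $c_i\lambda_i^{d_i}/\lambda_{i-1}$. We call it the \emph{rescaling} by $(a,\mu)$. The linear map
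\[
L_{a,\mu}(x,y,z)=(ax,\lambda_ny,\lambda_{n+1}z)
\]
sends the first surface onto the second, and it induces $(x,y_1)\mapsto(ax,\mu y_1)$.
\end{para}

\subsection{The weighted tree of a tower}

\begin{para}
A \emph{block} is a sequence of $m\geq0$ pairs $(q_j,c_j)$, with $q_j$ normalised of degree $d_j\geq2$ and $c_j\in k^*$. It defines polynomials
\[
Y_0=U,\qquad Y_1=T,\qquad Y_{j+1}=q_j(Y_j)+c_jY_{j-1}
\]
and an automorphism $(E,G)=(Y_m,Y_{m+1})$ of the $(U,T)$-plane. For $j\geq1$, the polynomial $Y_j$ is normalised in $T$, of degree $n_j=d_1\cdots d_{j-1}$. We put $n_0=0$.

Given a tower and $0\le l<h$, the pairs $(q_i,c_i)$ with $h_1+\dots+h_{i-1}=l$ form a block $B_l$. We denote its automorphism by $(E_l,G_l)$ and put $N_l=\deg_TG_l$. Let $p_0=0$, and let $p_l=Q_{i,j}$ for $l=h_1+\dots+h_{i-1}+j$ with $1\le j\le h_i$. Then \eqref{rel} becomes
\begin{equation}\label{levels}
(f_{l+1},\,xg_{l+1})=(E_l,G_l)\bigl(f_l,\,g_l+p_l(f_l)\bigr),
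\end{equation}
where $(f_0,g_0)=(y_0,y_1)$ and $(f_h,g_h)=(y,z)$.

Define $R_0=\{0\}$ and $R_{l+1}=\{E_l(a,v): a\in R_l,\ v\in\bar k,\ G_l(a,v)=0\}$. By \eqref{levels} modulo $x$, the set of roots of $\bar y_0$ is $R_h$. Since $E_l$ is a coordinate on the line $G_l=0$, the condition on $\bar y_0$ in Definition \ref{tower} means that $G_l(a,T)$ splits with simple roots in $k$ for all $l$ and all $a\in R_l$. So a tower amounts to blocks $B_0,\dots,B_{h-1}$ with this property, where $B_0$ is nonempty and has first constant $1$, together with arbitrary polynomials $p_1,\dots,p_{h-1}$.
\end{para}

\begin{lem}\label{tree}
The surface $S$ of a tower, with $t=y_1$, has a symmetric tree of height $h$ with branching numbers $N_l$. There are a bijection $\tau\mapsto a_\tau$ from the vertices of level $l$ to $R_l$, and constants $\kappa_\tau\in k^*$ and $b_\tau\in k$, with the following properties. They depend only on the $B_j,p_j$ with $j<l$, and $(a,\kappa,b)=(0,1,0)$ at the root. The weights at $\tau$ are the solutions $w$ of
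\[
G_l(a_\tau,v)=0,\qquad\text{where } v=\kappa_\tau w+b_\tau+p_l(a_\tau).
\]
For the child $\tau'=\tau+wx^l$, we have $a_{\tau'}=E_l(a_\tau,v)$ and
\begin{equation}\label{kappa}
\kappa_{\tau'}=\kappa_\tau^{N_l}\prod_{w'\neq w}(w-w'),
\end{equation}
where $w'$ runs over the other weights at $\tau$.
\end{lem}

\begin{proof}
On $S$, the $f_l$ and $g_l$ are elements of $k[x^{\pm1},t]$. We construct the vertices by induction, so that after the substitution $t=\tau+x^lu$ we have $f_l,g_l\in k[x,u]$, with $f_l\equiv a_\tau$ and $g_l\equiv\kappa_\tau u+b_\tau$ modulo $x$. This holds at the root. For $\Phi\in k[x,u]$,
\[
\Phi(x,w+xu')\equiv\Phi(0,w)+x\bigl(\Phi_x(0,w)+\Phi_u(0,w)u'\bigr)\pmod{x^2}.
\]
Applying this to the two components of \eqref{levels} gives the property for $\tau'$, together with the stated formulas.

For each $\tau$ of level $h$, we get a birational morphism $\Spec k[x,u]\to S$. It is an isomorphism over $x\neq0$, and it maps the line $x=0$ isomorphically onto the line $\{x=0,\ y=a_\tau\}$. Since $S$ is smooth, these morphisms are open immersions by Zariski's Main Theorem. They are the charts of \ref{charts}.
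\end{proof}

\begin{para}
For any symmetric weighted tree, define $\kappa_\tau$ by \eqref{kappa}, starting from $1$ at the root. Let $\bar w_\tau$ be the mean of the weights at $\tau$, and put
\[
M_\tau(T)=\prod_w\bigl(T-\kappa_\tau(w-\bar w_\tau)\bigr).
\]
These polynomials do not change when a polynomial in $x$ is added to $t$. Since $G_l$ is normalised, the description of the weights and labels in Lemma \ref{tree} is equivalent to
\begin{gather}
a_{\rm root}=0,\qquad M_\tau(T)=G_l(a_\tau,T),\qquad a_{\tau+wx^l}=E_l\bigl(a_\tau,\kappa_\tau(w-\bar w_\tau)\bigr),\label{crit}\\
p_l(a_\tau)=-b_\tau-\kappa_\tau\bar w_\tau.\label{interp}
\end{gather}
\end{para}

The next lemma will show that the blocks can be recovered from the $M_\tau$. It is a variation on the approximate roots of Abhyankar and Moh.

\begin{lem}\label{blocks}
Let $B,B'$ be nonempty blocks and let $a,a'\in k$ satisfy $G(a,T)=G'(a',T)$.

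\emph{1)} If $i,j\geq1$ and $n_i=n'_j$, then $Y_i(a,T)=Y'_j(a',T)$.

\emph{2)} Suppose that also $G(b,T)=G'(b',T)$, with $b\neq a$ and $b'\neq a'$. Then $c_1(a-b)=c'_1(a'-b')$. If moreover $a=a'$ and $b=b'$, then $B=B'$.
\end{lem}

\begin{proof}
For a monic polynomial $Y$ of degree $\nu\geq1$ in $T$, put $\ell(Y)=\nu^{-1}\log(Y/T^\nu)\in k[[T^{-1}]]$. The degree of $Y_{j+1}-Y_j^{d_j}$ is at most $\max((d_j-2)n_j,n_{j-1})$, which is less than $n_{j+1}-n_j$. Hence $\ell(Y_{j+1})-\ell(Y_j)=O(T^{-n_j-1})$. Therefore, for every value of $U$,
\begin{equation}\label{approx}
\ell(G)=\ell(Y_j)+O(T^{-n_j-1}).
\end{equation}
A monic $Y$ of degree $\nu$ is determined by $\ell(Y)$ modulo $T^{-\nu-1}$. This proves 1).

By \eqref{approx} with $j=2$, the series $\ell(G(a,T))-\ell(G(b,T))$ has order exactly $d_1$ in $T^{-1}$. So $d_1=d_1'$. Now 1) gives $q_1+c_1a=q'_1+c'_1a'$ and $q_1+c_1b=q'_1+c'_1b'$, which proves the first assertion of 2).

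Suppose $a=a'$ and $b=b'$, so that $(q_1,c_1)=(q'_1,c'_1)$. Set $U=a$, and assume that the first $j-1\geq1$ pairs agree. As $\deg G=\deg G'$, either both blocks end here or both have a $j$-th pair. In the latter case, put $e=n_{j+1}-n_{j-1}$. Then
\[
\ell(Y_{j+1})=\ell(Y_j)+\Theta+\frac{c_j}{n_{j+1}}T^{-e}+O(T^{-e-1}),\qquad\Theta\in k[[Y_j^{-1}]],
\]
and likewise for $B'$. If $d_j<d'_j$, then $e<e'$, and \eqref{approx} forces $\Theta-\Theta'$ to have order exactly $e$. This is impossible, because $n_j\nmid e$. By symmetry, $d_j=d'_j$. Then 1) gives $(q_j-q'_j)(Y_j)=(c'_j-c_j)Y_{j-1}$. Since $0<n_{j-1}<n_j$, both sides vanish.
\end{proof}

\subsection{Standard forms and their automorphisms}

\begin{defn}
A tower is \emph{standard} if $\deg Q_{i,j}<d_1\cdots d_i$ for all $i,j$, if $y_1$ is centred on its surface, and if either $n=1$ or $h_1+\dots+h_{n-1}>0$. Its surface is then called a \emph{standard form}.
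\end{defn}

The first condition says that $\deg p_l<N_0\cdots N_{l-1}$. The last one says that $n=1$ when the tree is a rake. For $n=1$, these are the standard forms of \cite{DP}, up to a triangular change of coordinates.

\begin{thm}\label{standard}
Let $S$ be a special Danielewski surface with a centred function $t$. The following are equivalent:

\emph{1)} $S$ has a closed embedding in $\A^3_k$ in which $\pi$ is a coordinate.

\emph{2)} The tree of $S$ is symmetric, and there are blocks $B_0,\dots,B_{h-1}$ and constants $a_\tau$ satisfying \eqref{crit}.

\emph{3)} $S$ is isomorphic to the surface of a standard tower, in such a way that $(x,t)$ corresponds to $(x,y_1)$.

\noindent The tower in \emph{3)} is unique.
\end{thm}

\begin{proof}
Clearly 3) implies 1). If 1) holds, then by Theorem \ref{normal} and \ref{scaling}, $S$ is the surface of a tower with $y_1-t\in k[x]$. So 2) follows from Lemma \ref{tree}.

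Assume 2). Since $a_{\rm root}=0$, we may take the first constant of $B_0$ equal to $1$. If the tree is a rake, the other blocks are empty, and we take for $B_0$ the single pair $(M_{\rm root},1)$. The $a_\tau$ of level $l$ are the $N_0\cdots N_{l-1}$ distinct elements of $R_l$, and the $G_l(a_\tau,T)$ split with simple roots. Equation \eqref{interp} holds at the root with $p_0=0$, because $t$ is centred and the tree is symmetric. For $l=1,2,\dots$ in turn, \eqref{interp} has a unique solution $p_l$ of degree $<N_0\cdots N_{l-1}$. The resulting tower is standard, and by Lemma \ref{tree} it has the same weighted tree as $S$. This proves 3).

For the uniqueness, it suffices now to show that two towers as in 3) have the same blocks. For a rake, this is clear from $q_1=M_{\rm root}$. Otherwise, let $l\geq1$ be minimal with $N_l>1$. The labels at level $l$ are $E_0(0,w)$ for the first tower and $E'_0(0,w)$ for the second, where $w$ runs over the $N_0$ weights at the root. By Lemma \ref{blocks}, 2) for $B_l$ and $B'_l$, they differ by an invertible affine transformation. The polynomials $E_0(0,T)$ and $E'_0(0,T)$ have degree $<N_0$, so they differ by the same transformation. In particular they have the same degree.

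We now compare $B_0$ and $B'_0$ from the end, with $U=0$. Suppose that $Y_{j+1}=Y'_{j'+1}$ and $n_j=n'_{j'}$, as we have just shown for the last indices. Then $Y_j=Y'_{j'}$ by Lemma \ref{blocks}, 1). If $n_j=1$, then $j=j'=1$ and $q_1=q'_1$, while $c_1=c_1'=1$. Otherwise,
\[
(q_j-q'_{j'})(Y_j)=c'_{j'}Y'_{j'-1}-c_jY_{j-1}
\]
has degree $<n_j$, and so it is constant. Then $Y_{j-1}$ and $Y'_{j'-1}$ have the same positive degree, so they are equal, and $(q_j,c_j)=(q'_{j'},c'_{j'})$. By descending induction, $B_0=B'_0$.

Finally, let $l\geq1$ and suppose that the blocks of index $<l$ agree. Then the labels at level $l$ agree, and there are at least two of them. So $B_l=B'_l$, by Lemma \ref{blocks}, 2) if $N_l>1$ and trivially if $N_l=1$.
\end{proof}

For a tower, the Jacobian of $(y_0,y_1)$ with respect to $(y,z)$ is a nonzero constant times $x^h$. So $D=x^h\partial/\partial y_1$, taken in the coordinates $(x,y_0,y_1)$, is an LND of $A$. It restricts to $\partial$ on the surface.

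\begin{thm}\label{auto}
Every automorphism of a standard form $S$ extends to $\A^3_k$. If $h\geq2$, then restriction is an isomorphism
\[
\{\exp(b(x)D): b\in k[x]\}\rtimes\Theta_S\ \xrightarrow{\ \sim\ }\ \Aut(S),
\]
where $\Theta_S$ is the group of those $L_{a,\mu}$ for which the rescaling by $(a,\mu)$ fixes the tower. Two standard forms of height $\geq2$ are isomorphic if and only if their towers are rescalings of each other.
\end{thm}

\begin{proof}
If $h=1$, then $n=1$ and $S$ is given by $xz=P(y)$. This case is in \cite{ML90,DP}. Let $h\geq2$, and let $\phi:S\to S'$ be an isomorphism of standard forms. By \ref{isos}, after composing with some $\exp(b\partial)$ we may assume that $\phi$ is given by $(x,y_1)\mapsto(ax,\mu y_1)$. The rescaling by $(a,\mu)$ of the tower of $S$ is standard, and it satisfies 3) of Theorem \ref{standard} for $S'$. By uniqueness it is the tower of $S'$, and $\phi$ is the restriction of $L_{a,\mu}$. For $S=S'$, the group $\Theta_S$ normalises $k[x]D$. Restriction is injective because $a$, $\mu$ and $b$ can be read off from the action on $(x,t)$.
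\end{proof}

\begin{rem}\label{all}
Over $\C$, every sequence $N_0\geq2,N_1,\dots,N_{h-1}\geq1$ occurs. For each $N_l>1$, take for $B_l$ the single pair $(T^{N_l}+e_l,1)$, with $-e_l\notin R_l$, and leave the other blocks empty. On the other hand, rakes are the only trees for which \emph{all} weights satisfy Theorem \ref{standard}. Indeed, if $l\geq1$ and $N_l>1$, then Lemma \ref{blocks}, 1) forces the $M_\tau$ of level $l$ to be distinct, whereas the weights can be chosen so as to make them equal. For instance, the surface with $h=2$ and $\sigma_i=\pm1\pm x$ has no embedding in $\A^3$ in which $\pi$ is a coordinate.
\end{rem}

\section{Arbitrary embeddings and symmetric trees}

From now on $k=\C$. In this section, $S=\{F=0\}$ is a Danielewski surface embedded in $X=\Spec A=\A^3_\C$ in any way. In particular, $x$ is now only a function on $S$.

\begin{thm}\label{sym}
The tree of $S$ is symmetric under either of the following assumptions:

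\emph{a)} the $\G_a$-action defined by $\partial$ extends to an algebraic $\G_a$-action on $X$;

\emph{b)} each automorphism $\exp(b(x)\partial)$ of $S$ extends to an algebraic automorphism of $X$.
\end{thm}

Together with Theorems \ref{standard} and \ref{auto} and Remark \ref{all}, this gives the following.

\begin{cor}
Let $\Gamma$ be a finite rooted tree whose root has at least two children. There is a Danielewski surface in $\A^3_\C$ with tree $\Gamma$ all of whose automorphisms extend if and only if $\Gamma$ is symmetric.
\end{cor}

\subsection{Extensions of the free additive group action}

We prove Theorem \ref{sym} under assumption a). The idea of using the homology of $\C^3$ to control the degenerate fibres of a $\G_a$-quotient comes from S. Kaliman \cite{Ka}.

Put $\delta_{ij}=h-\operatorname{ord}_x(\sigma_i-\sigma_j)$ for $i\neq j$, and $\delta_{ii}=0$. A permutation of the leaves which preserves $\delta$ induces an automorphism of the tree. So it suffices to show that these permutations act transitively. On $\Lambda=\{a\in\Z^r:\sum a_i=0\}$, consider the form $\langle a,a'\rangle=-\sum a_ia'_j\delta_{ij}$. The next lemma follows the classical argument of Eichler and Kneser with indecomposable vectors.

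\begin{lem}\label{lattice}
This form is positive definite, and $\Lambda$ is not the orthogonal sum of two nonzero sublattices.
\end{lem}

\begin{proof}
Let $a(\tau)$ be the sum of the $a_i$ over the leaves lying above the vertex $\tau$. The paths from the root to the leaves $i$ and $j$ share $h-\delta_{ij}$ vertices besides the root. Hence $\langle a,a'\rangle=\sum_\tau a(\tau)a'(\tau)$, which is positive definite.

Suppose that $e_i-e_j=a+a'$ with $\langle a,a'\rangle=0$. As $a(\tau)+a'(\tau)\in\{0,\pm1\}$, all the products $a(\tau)a'(\tau)$ are $\le0$, and so they vanish. Looking at the leaves, we see that $a$ and $a'$ have disjoint supports contained in $\{i,j\}$. Thus one of them is zero. So in an orthogonal decomposition, each $e_i-e_j$ lies in one summand. The difference of $e_1-e_i$ and $e_1-e_j$ is again such a vector, so all the $e_1-e_i$ lie in the same summand.
\end{proof}

\begin{para}
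Let $D$ be an LND of $A$ which preserves $(F)$ and induces $\partial$. Then $DF=0$. Let $\rho:X\to\A^2=\Spec(\ker D)$ be the quotient map. By (R3), it is a submersion wherever $D\neq0$. Since $\ker D$ is factorially closed, the nonempty fibres of $\rho$ have pure dimension one, and the inverse image of an irreducible curve is irreducible.

We have $S=\rho^{-1}(C)$ for the curve $C=\{F=0\}\subset\A^2$, and $\rho|_S=\nu\circ\pi$ for a morphism $\nu:\A^1\to C$. This morphism is nonconstant, hence finite. As $\rho$ is a submersion along the smooth surface $S$, the curve $C$ is smooth and $\nu$ is \'etale. Comparing Euler characteristics, $\nu$ is an isomorphism. Put $o=\nu(0)$, so that $\rho^{-1}(o)=\pi^{-1}(0)$.

Choose $\theta\in A$ with $0\neq D\theta\in\ker D$, and let $\Delta\subset\A^2$ be the curve $D\theta=0$. Outside $\Delta$, the map $\rho$ is a trivial $\G_a$-bundle. By a \emph{section} of $\rho$ we mean a holomorphic section $s$ over a ball $V\subset\C^2$ which avoids the zeros of $D$. The action then gives an open embedding $\C\times V\to X$. For two sections $s,s'$, the time needed to flow from $s$ to $s'$ over $V\setminus\Delta$ is the meromorphic function
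\[
\vartheta(s,s')=(\theta\circ s'-\theta\circ s)/D\theta .
\]
If $s(p)$ and $s'(p)$ lie in the same orbit, the open embedding shows that $\vartheta$ is holomorphic at $p$. If they do not, then $\vartheta$ tends to infinity at $p$, by continuity of the action. In that case $1/\vartheta$ is holomorphic near $p$ and vanishes at $p$.
\end{para}

\begin{para}\label{transitive}
Let $\Delta'$ be an irreducible component of $\Delta$ through $o$. The irreducible surface $\rho^{-1}(\Delta')$ dominates $\Delta'$, and $D$ does not vanish identically on it. So the fibre over a general $p\in\Delta'$ contains at most finitely many zeros of $D$. Since orbits are closed, this fibre is a disjoint union of nontrivial orbits. Let $\Pi_p$ be the set of these orbits. By the above, sections through distinct orbits over $p$ remain in distinct orbits over the nearby points of $\Delta'$. Thus the $\Pi_p$ form a finite covering of a dense open subset of $\Delta'$. It is connected because $\rho^{-1}(\Delta')$ is irreducible.

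For $m,m'\in\Pi_p$, let $d(m,m')\geq0$ be the order of the pole of $\vartheta(s,s')$ along $\Delta'$, where $s,s'$ are sections through $m,m'$. It does not depend on the sections, and it is locally constant in $p$. By monodromy, \emph{the permutations of $\Pi_p$ which preserve $d$ act transitively.}
\end{para}

\begin{para}
Choose sections $s_1,\dots,s_r$ through the $r$ lines of $\rho^{-1}(o)$, over a small ball $V$ around $o$. For each branch $\beta$ of $\Delta$ at $o$, let $\Pi_\beta$ be the set of orbits over a chosen point of $\beta\setminus\{o\}$. The $s_i$ define a map $\xi_\beta:\{1,\dots,r\}\to\Pi_\beta$. From now on we keep only the branches with $|\Pi_\beta|\geq2$. None of them is contained in $C$.

For $i\neq j$, the divisor of the holomorphic germ $1/\vartheta(s_i,s_j)$ is $\sum_\beta d(\xi_\beta(i),\xi_\beta(j))\,\beta$. On $C$, the function $\vartheta(s_i,s_j)$ is the sum of $x^{-h}(\sigma_j-\sigma_i)$ and a holomorphic function. Therefore
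\begin{equation}\label{sum}
\delta_{ij}=\sum_\beta(C\cdot\beta)_o\;d\bigl(\xi_\beta(i),\xi_\beta(j)\bigr).
\end{equation}
Let $\Lambda_\beta\subset\Z^{\Pi_\beta}$ be the sublattice of vectors with sum zero.
\end{para}

\begin{lem}\label{onto}
Each $\xi_\beta$ is surjective, and so is the induced map $\xi:\Lambda\to\bigoplus_\beta\Lambda_\beta$.
\end{lem}

\begin{proof}
Consider the constructible sheaf $\mathcal F=R^2\rho_!\Z$. Its stalk at $p$ is the free abelian group on the irreducible components of $\rho^{-1}(p)$. We have $\rho_!\Z=0$, and $R^1\rho_!\Z$ is supported on $\Delta$. So in the Leray spectral sequence, $H^1_c(\C^2,\mathcal F)$ neither receives nor emits a nonzero differential. Since $H^3_c(\C^3,\Z)=0$, we get $H^1_c(\C^2,\mathcal F)=0$.

Let $j$ be the inclusion of $\C^2\setminus\{o\}$. The kernel and the cokernel $\mathcal T$ of $\mathcal F\to j_*j^*\mathcal F$ are supported at $o$. The vanishing above implies that $H^0_c(\C^2,j_*j^*\mathcal F)\to\mathcal T_o$ is onto. A compactly supported section of a constructible sheaf on $\C^2$ has finite support, because its support is a bounded constructible set. Such a section of $j_*j^*\mathcal F$ has zero germ at $o$. Hence $\mathcal T=0$. In other words, every section of $\mathcal F$ on a punctured neighbourhood of $o$ comes from $\mathcal F_o$.

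The Thom class of a section $s$ of $\rho$ defines a section $[s]$ of $\mathcal F$, whose value at $p$ is the component through $s(p)$. The $[s_i]$ generate $\mathcal F_o$. Let $\lambda=\sum\lambda_mm\in\Lambda_\beta$ be invariant under the monodromy of $\beta\setminus\{o\}$. Near a point of $\beta\setminus\{o\}$, choose sections $s_m$ through the orbits $m$. Then $\sum\lambda_m[s_m]$ vanishes outside $\beta$. So $\lambda$ defines a section of $\mathcal F$ on $V\setminus\{o\}$ supported on $\beta$. Near $o$, it equals some $\sum a_i[s_i]$. Evaluating outside $\Delta$ and on the branches, we get $a\in\Lambda$, $\xi_\beta(a)=\lambda$, and $\xi_{\beta'}(a)=0$ for $\beta'\neq\beta$.

The elements $\xi_\beta(i)$ are fixed by the monodromy. Let $O\subset\Pi_\beta$ be the set of the other elements. Taking $\lambda=\sum_{m\in O}m-|O|\,\xi_\beta(1)$ shows that $O$ is empty. Thus every $\lambda\in\Lambda_\beta$ is invariant, and the lemma follows.
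\end{proof}

\begin{proof}[Proof of Theorem \ref{sym} under assumption a)]
By \eqref{sum}, the form on $\Lambda$ is the pull-back by $\xi$ of an orthogonal sum of forms on the $\Lambda_\beta$. It is definite, so $\xi$ is injective, and hence bijective. By Lemma \ref{lattice} there is only one branch $\beta$. Then $\xi_\beta$ is a bijection which identifies $\delta$ with a multiple of $d$. We conclude by \ref{transitive}.
\end{proof}

\subsection{Extensions of individual automorphisms}

We now assume b), and we may suppose that $h\geq2$. Let $S_c=\{F=c\}$. We call $c\in\C$ \emph{generic} if it is transcendental over the field generated by the coefficients of $F$. For such $c$, an isomorphism of fields $\C\simeq\overline{\C(F)}$ identifies $S_c$ with the geometric generic fibre of $F$. This fibre is smooth, and it is irreducible because $F$ is. We distinguish three cases, according as its nonzero LNDs have exactly one kernel, do not exist, or have several kernels.

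\begin{lem}\label{one}
In the first case, assumption \emph{a)} holds.
\end{lem}

\begin{proof}
The LNDs of the geometric generic fibre form a Galois stable vector space. By descent, $A$ has a nonzero LND $D$ with $DF=0$, and all such LNDs have the same kernel $K$. We choose $D$ not divisible by a nonconstant polynomial. It is then unique up to a scalar, and it induces a nonzero LND $b(x)\partial$ of $S$. So the quotient map restricted to $S$ factors through $\pi$ and a finite morphism from $\A^1$ onto $C=\{F=0\}\subset\Spec K\simeq\A^2$. The curve $C$ is smooth, because $dF\neq0$ along $S$. Thus $C\simeq\A^1$, and $K=\C[F,g]$ for some $g$ by (R1).

Let $\Phi$ extend $\exp\partial$. Then $\Phi^*F\in\C^*F$, so $\Phi^*$ conjugates $D$ to a scalar multiple of itself. It acts on $K=\C[F,g]$ triangularly, hence locally finitely. The map $D^j$ embeds $\ker D^{j+1}/\ker D^j$ in $K$, and it commutes with $\Phi^*$ up to a scalar. Therefore $\Phi^*$ is locally finite on $A$. So $\Phi$ lies in an algebraic group which acts on $X$ and preserves $S$. Its unipotent part also restricts to $\exp\partial$. The logarithm of this unipotent part is an LND extending $\partial$.
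\end{proof}

\begin{para}\label{family}
For the other two cases we construct some vector fields. Fix $0\neq b\in\C[x]$. Consider the pairs $(s,\lambda)$ for which some $\Phi\in\Aut(X)$ satisfies $\Phi^*F=\lambda F$ and $\Phi|_S=\exp(sb\partial)$. They form a subgroup of $\G_a\times\G_m$ which maps onto $\G_a$. By bounding the degrees of $\Phi^{\pm1}$, we write it as a countable union of constructible sets. So it contains an irreducible locally closed curve through the identity on which $s$ is nonconstant. This curve generates a closed connected subgroup mapping onto $\G_a$, which must contain $\G_a\times\{1\}$.

By countability again, there are a smooth irreducible affine curve $Z$, a nonconstant $s\in\mathcal O(Z)$, and an algebraic family $(\Phi_p)_{p\in Z}$ of automorphisms of $X$ with
\[
\Phi_p^*F=F,\qquad\Phi_p|_S=\exp(s(p)b\partial).
\]
Let $\Xi=d\Phi_p\circ\Phi_p^{-1}\in\Omega^1(Z)\otimes_\C\operatorname{Der}(A)$ be its logarithmic derivative. Call a form on $Z$ \emph{logarithmic} if it has at most simple poles on the smooth completion of $Z$. The form $ds$ is not logarithmic. So there is a $\C$-linear form $\varepsilon$ on $\Omega^1(Z)$ which vanishes on the logarithmic forms and satisfies $\varepsilon(ds)=1$. The polynomial vector field $\zeta_b=(\varepsilon\otimes\mathrm{id})(\Xi)$ satisfies
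\[
\zeta_b(F)=0,\qquad\zeta_b|_S=b\partial .
\]
We put $\zeta_0=0$. Let $\omega_c$ be the volume form on a smooth fibre $S_c$ obtained by dividing the standard volume form of $X$ by $dF$. The form $\omega_0$ is a constant multiple of $dx\wedge du_i$, so $\Phi_p$ preserves it. Hence $\Phi_p$ has Jacobian $1$, and $\zeta_b$ preserves each $\omega_c$.
\end{para}

\begin{lem}\label{none}
The second case does not occur.
\end{lem}

\begin{proof}
For generic $c$, the $\Phi_p|_{S_c}$ would lie in a coset of a torus, by (R5). The coefficients of $\Xi|_{S_c}$ would then be logarithmic, so $\zeta_b$ would vanish on $S_c$. This gives $\zeta_b=0$, contradicting $\zeta_b|_S\neq0$.
\end{proof}

In the third case, (R4) identifies $S_c$, for generic $c$, with a surface $uv=P(w)$. It is simply connected, and $\omega_c$ is a constant multiple of $du\wedge dw/u$. A vector field $\zeta$ preserving $\omega_c$ has a Hamiltonian $H$, defined up to a constant by $\iota_\zeta\omega_c=dH$. Put
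\[
\chi(\zeta)=[H\omega_c]\in H^2(S_c,\C)/\C[\omega_c].
\]
This kind of obstruction appears in the work of F. Kutzschebauch and M. Leuenberger \cite{KL} and of F. Donzelli \cite{Do} on Lie algebras of volume preserving vector fields.

\begin{lem}\label{many}
In the third case, the tree of $S$ is a rake.
\end{lem}

\begin{proof}
We first show that $\chi(\zeta_b|_{S_c})=0$ for generic $c$. We may assume $\deg P\geq2$, since otherwise $H^2=0$. By (R4) and countability, after a dominant base change by a smooth irreducible curve $Z'\to Z$, the family $\Phi_p|_{S_c}$ is a product $\psi_1\cdots\psi_m$ of algebraic families. Each $\psi_j$ consists of shears or lies in one component of the algebraic group in (R4). Thus
\[
\Xi|_{S_c}=\sum_j(\psi_1\cdots\psi_{j-1})_*\bigl(d\psi_j\circ\psi_j^{-1}\bigr).
\]
Each $\psi_j$ multiplies $\omega_c$ by a scalar and acts linearly on $H^2(S_c,\C)$, both independently of the parameter. So $\chi(\Xi|_{S_c})$ is a sum of images of the forms $\chi(d\psi_j\circ\psi_j^{-1})$ under constant linear maps. For a family of shears, the Hamiltonians can be taken in $u\C[u]$. Then $H\omega_c$ is exact, and the contribution is zero. For the other families, the contribution is $d\lambda/\lambda$ times a constant class, where $\lambda$ is a unit on $Z'$. Hence the coefficients of $\chi(\Xi|_{S_c})$ are logarithmic on $Z'$, and therefore on $Z$. Applying $\varepsilon$ proves the assertion.

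Let $H_1,H_2\in\C[x]$. On $S$, they are Hamiltonians of fields $b_1\partial$ and $b_2\partial$. Let $W$ be the intersection of $S$ with a large ball, so that $W\hookrightarrow S$ is a homotopy equivalence. As $F$ is a submersion along $S$, this inclusion extends to a smooth family of embeddings $i_c:W\to S_c$ for small $c$. Fix $p_0\in W$. For generic small $c$, let $H_{j,c}$ be the Hamiltonian of $\zeta_{b_j}$ on $S_c$ with value $H_j(p_0)$ at $i_c(p_0)$. The two classes $[H_{j,c}\omega_c]$ lie in $\C[\omega_c]$, so they are linearly dependent. As $c\to0$, the forms $i_c^*(H_{j,c}\omega_c)$ converge locally uniformly to $H_j\omega_0$. Thus $[H_1\omega_0]$ and $[H_2\omega_0]$ are linearly dependent in $H^2(S,\C)$.

Suppose that the tree is not a rake. Then some $\sigma_i-\sigma_j$ has order $l$ with $1\le l<h$. By the above, $H\omega_0$ is exact for some nonzero $H=\alpha x^{h-1}+\alpha'x^{h-1-l}$. On the $i$-th chart, which is a plane, $H\,dx\wedge du_i$ has the primitive $-Hu_i\,dx$. Comparing with a global primitive, we see that $H(u_j-u_i)\,dx=Hx^{-h}(\sigma_i-\sigma_j)\,dx$ is exact over $x\neq0$. Its residue vanishes. Writing $\sigma_i=\sum_m\sigma_{i,m}x^m$, this means that
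\[
\alpha(\sigma_{i,0}-\sigma_{j,0})+\alpha'(\sigma_{i,l}-\sigma_{j,l})=0\qquad\text{for all }i,j.
\]
A pair with $\operatorname{ord}(\sigma_i-\sigma_j)=l$ gives $\alpha'=0$. A pair with $\sigma_i(0)\neq\sigma_j(0)$ then gives $\alpha=0$, a contradiction.
\end{proof}

Lemmas \ref{one}, \ref{none} and \ref{many} complete the proof of Theorem \ref{sym}.

\section{An additive group action which extends in no embedding}

By Theorem \ref{normal}, if $\pi$ is a coordinate then all the actions $b(x)\partial$ extend algebraically. For the equations $x^hz=Q(x,y)$, this was observed in \cite{DP}. H. Derksen, F. Kutzschebauch and J. Winkelmann \cite{DKW} found a $\C_+$-action on a hypersurface of $\A^5_\C$ which does not extend even holomorphically. We show that algebraic extension can fail for a smooth surface in $\A^3_\C$, and for all its embeddings at once. The polynomial below was obtained by applying G. Freudenburg's local slice construction \cite{Fr} twice, but the proof does not use this.

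\begin{thm}\label{example}
In $\C[u,v,w]$, put
\[
t=uv-w^3+1,\qquad x=u+tw,\qquad F=t^2v+2tw^2+uw,
\]
and let $S=\{F=0\}\subset\A^3_\C$.

\emph{1)} The function $x$ makes $S$ a Danielewski surface with $h=2$ and $\{\sigma_i\}=\{1,-x,-\eta x,-\eta^2x\}$, where $\eta$ is a primitive cube root of unity.

\emph{2)} For every closed algebraic embedding of $S$ in $\A^3_\C$, the free $\C_+$-action defined by $\partial$ does not extend algebraically, some automorphism of $S$ does not extend algebraically, and $x$ is not the restriction of a coordinate.

\emph{3)} In the given embedding, every algebraic automorphism of $S$ and every algebraic $\C_+$-action on $S$ extends holomorphically to $\C^3$.
\end{thm}

\begin{proof}
Put $n=tv+w^2$. Expanding gives the identities
\begin{equation}\label{ident}
F=tn+xw,\qquad xv=t-1+wn,\qquad xn=t(t-1)+wF.
\end{equation}
Since $u=x-tw$, the ring $\C[u,v,w]$ is generated by $x,t,v,w$, and the second identity is the only relation between them.

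On $S\cap\{x\neq0\}$, the identities express $n$, $w$ and $v$ in turn as elements of $\C[x^{\pm1},t]$. This open set is a nonempty surface, so it is $\Spec\C[x^{\pm1},t]$. The fibre $x=0$ of $S$ is defined in $\Spec\C[t,v,w]$ by $tn=0$ and $wn=1-t$. These equations imply $t(t-1)=0$. So the fibre is the reduced disjoint union of the three lines $\{t=0,\ w^3=1\}$ and the line $\{t=1,\ v=-w^2\}$. Hence $S$ is a Danielewski surface, and it is special because it is a hypersurface. On the first three lines, $t/x=n/(t-1)$ takes the values $-w^2$. On the last line, $(t-1)/x^2=-w/t^2$ is a coordinate. This proves 1).

The two vertices of level $1$ have three children and one child respectively. So 2) follows from Theorems \ref{sym} and \ref{standard}.

For 3), let $g=x^2+tF$. By \eqref{ident},
\[
gw=xF-t^2(t-1),\qquad gn=F^2+xt(t-1).
\]
Thus $\C(u,v,w)=\C(x,F,t)$. Consider the derivation $\zeta=g\,\partial/\partial t$ in these variables. From $\zeta g=Fg$ we obtain $\zeta w$, and also $\zeta n=-Fn+x(2t-1)$. Differentiating the second identity of \eqref{ident} then gives $\zeta v$. The result is
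\[
\zeta x=\zeta F=0,\quad\zeta t=Ft+x^2,\quad\zeta w=-Fw-3t^2+2t,\quad\zeta v=-2Fv+(5t-3)w+x.
\]
So $\zeta$ is a polynomial vector field on $\C^3$, and it restricts to $\partial=x^2\partial/\partial t$ on $S$. Along an integral curve, $x$ and $F$ are constant, and $t$, $w$, $v$ satisfy in turn linear differential equations with entire coefficients. Hence $\zeta$ is complete, and so is every $b(x)\zeta$. Their flows extend all the algebraic $\C_+$-actions on $S$.

By \ref{isos}, it remains to extend the automorphisms which multiply $x$ by $a$ and the centred function $t-\frac14$ by $\mu$. Such an automorphism fixes both vertices of level $1$, so $\mu=1$, and then $a^3=1$. It is the restriction of the linear map $(u,v,w)\mapsto(au,a^{-1}v,aw)$.
\end{proof}

\end{document}
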